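\documentclass[a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{eg}[thm]{Example}
\newtheorem{qn}[thm]{Question}

\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sub}{\subseteq}
\newcommand{\Fr}{Fra\"{i}ss\'{e} }
\setlist[enumerate]{label=(\roman*)}

\subjclass[2020]{05C55, 05D10, 03C15, 03E05}
\keywords{sunflower, delta-system, canonical Ramsey property, indivisibility, ultrahomogeneous}
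\title{Structured sunflowers without amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sunflower properties of Ackerman, Karker and Mirabi ask for the conclusion of the Erd\H{o}s--Rado sunflower lemma when the sets are the vertices of a first-order structure and the sunflower must be a copy of a prescribed structure. We show that, for every infinite structure and for every class of finite structures, the sunflower property is equivalent to its special case for $2$-sets, and also to the canonical point-Ramsey property. The finite statement was conjectured by Sullivan and Winkel for \Fr classes. They proved the infinite statement for relational \Fr structures with strong amalgamation. We also characterise all \Fr structures with the infinite sunflower property in terms of orbits and algebraic closure. Finally, for relational \Fr classes with strong amalgamation, we prove their further conjecture that the canonical and very canonical point-Ramsey properties coincide.
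\end{abstract}

\maketitle

\section{Introduction}

A family of sets is a \emph{sunflower} with \emph{core} $c$ if any two distinct members meet exactly in $c$. Erd\H{o}s and Rado \cite{ER60} proved that, for fixed $k$, an infinite family of $k$-sets has an infinite subfamily which is a sunflower, and that a large enough finite family contains a sunflower of any prescribed size. Ackerman, Karker and Mirabi \cite{AKM25} introduced versions of both statements for first-order structures. We use the terminology of Sullivan and Winkel \cite{SW26}.

The elements of a structure are called \emph{vertices}, and a \emph{copy} of $B$ in $C$ is the image of an embedding $B \to C$. Languages are arbitrary unless we say otherwise.

\begin{defn}
Let $k \in \N_+$. Write $C \Rightarrow_k B$ if, for every injective assignment $v \mapsto x_v$ of $k$-sets to the vertices of $C$, there is a copy $B'$ of $B$ in $C$ such that $\{x_v \mid v \in B'\}$ is a sunflower.

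An infinite structure $M$ has the \emph{infinite $k$-sunflower property} if $M \Rightarrow_k M$. A class $\K$ of finite structures has the \emph{finite $k$-sunflower property} if for each $B \in \K$ there is $C \in \K$ with $C \Rightarrow_k B$. In either case, the \emph{sunflower property} is the conjunction of the $k$-sunflower properties over all $k$.
\end{defn}

A \emph{\Fr structure} is a countably infinite ultrahomogeneous structure $M$. A \emph{\Fr class} is the class $\Age(M)$ of finite structures that embed in such an $M$. It has \emph{strong amalgamation} if amalgams can always be chosen to identify no vertices outside the common substructure.

\subsection*{Canonical Ramsey properties}

A \emph{colouring} of a structure is any function on its vertices. A set of vertices is \emph{monochromatic} if the colouring is constant on it, and \emph{heterochromatic} if the colouring is injective on it. The following properties are structural forms of the one-dimensional case of the canonical Ramsey theorem \cite{ER50}.

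\begin{defn}
Write $C \Rightarrow B$ if every colouring of $C$ has a monochromatic or a heterochromatic copy of $B$. An infinite structure $M$ has the \emph{canonical infinite point-Ramsey property} if $M \Rightarrow M$. A class $\K$ of finite structures has the \emph{canonical point-Ramsey property} if for each $B \in \K$ there is $C \in \K$ with $C \Rightarrow B$.
\end{defn}

For countable structures we may take the colours in $\omega$, so this agrees with \cite{SW26}.

\subsection*{Main results}

Let $M$ be a \Fr structure and $A \sub M$ finite. An \emph{orbit over $A$} is an orbit on $M$ of the pointwise stabiliser of $A$ in $\Aut(M)$. The \emph{algebraic closure} $\acl(A)$ is the union of the finite orbits over $A$.

\begin{thmA}
Let $M$ be an infinite structure, of any cardinality. The following are equivalent:
\begin{enumerate}
\item $M$ has the infinite sunflower property;
\item $M$ has the infinite $2$-sunflower property;
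\item $M$ has the canonical infinite point-Ramsey property.
\end{enumerate}
If $M$ is countable, they are also equivalent to:
\begin{enumerate}[start=4]
\item there are countably many subsets of $M$, each containing a copy of $M$, such that every set meeting all of them contains a copy of $M$.
\end{enumerate}
If $M$ is a \Fr structure, they are also equivalent to:
\begin{enumerate}[start=5]
\item every infinite orbit over a finite set contains a copy of $M$, and $M$ has an enumeration $v_0, v_1, \ldots$ with $v_j \notin \acl(\{v_i \mid i < j\})$ for all $j$.
\end{enumerate}
\end{thmA}

\begin{thmB}
Let $\K$ be any class of finite structures. The following are equivalent:
\begin{enumerate}
\item $\K$ has the finite sunflower property;
\item $\K$ has the finite $2$-sunflower property;
\item $\K$ has the canonical point-Ramsey property.
\end{enumerate}
If $\K$ is a relational \Fr class with strong amalgamation, they are also equivalent to:
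\begin{enumerate}[start=4]
\item $\K$ has the very canonical point-Ramsey property (Definition \ref{d:very}).
\end{enumerate}
\end{thmB}

Conjecture 4.1 of \cite{SW26} makes three assertions about a \Fr class. The principal one is the equivalence (i)$\iff$(iii) of Theorem B, and another is (i)$\iff$(ii). We prove both, with no hypothesis on the class. The remaining one, proposed there as a route to the other two, is (iii)$\iff$(iv). We prove it under strong amalgamation, and also for the age of any \Fr structure with the infinite sunflower property (Proposition \ref{p:age}). We do not settle it for all \Fr classes.

\subsection*{Structure of the paper}

Section \ref{s:inf} starts with the argument common to both theorems (Proposition \ref{p:main}), which applies to finite and infinite structures alike. We then treat countable structures and \Fr structures, prove Theorem A, and give examples. In Section \ref{s:fin} we study the very canonical property and prove Theorem B. We deduce that a relational Ramsey class has the finite sunflower property exactly when its automorphism group is primitive (Corollary \ref{c:Ramsey}). Section \ref{s:qns} records what is left open.

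\subsection*{The relationship to previous results}

The closest work is \cite{SW26}. Its Theorem A is the equivalence of (i)--(iii) in our Theorem A for relational \Fr structures with strong amalgamation. Its Theorem B gives (ii)$\implies$(iii) and (iv)$\implies$(i) of our Theorem B for \Fr classes. Sufficient conditions for the infinite property in regular cardinalities appear in \cite{AKM25}. An unpublished result of Ackerman, Karker and Mirabi, reported in \cite[Remark 2.18]{SW26}, gives (i)$\iff$(ii) for transitive relational structures of size $\kappa = \kappa^{<\kappa}$ with large orbits. Liao \cite{Lia26} determines which Henson digraphs and homogeneous metric spaces have the infinite property, and finds further classes with the finite property. He records the equivalence (i)$\iff$(iii) of Theorem B as open.

The idea of colouring a $k$-set by each of its elements in turn is discussed in \cite[Section 3]{SW26}, together with the obstacle it meets: the $i$th element of one set may be the $j$th element of another. Our observation is that these coincidences form a graph of bounded degree, so one more colouring with finitely many colours removes them. This use of a proper colouring is familiar from the theory of set mappings \cite{dBE51}. Condition (iv) of Theorem A comes from Hru\v{s}\'ak's Category Dichotomy for ideals \cite{Hru17}, in the coanalytic form of \cite{KS15, FGHK26}. Condition (iv) of Theorem B is obtained by a form of the partite construction of Ne\v{s}et\v{r}il and R\"odl \cite{NR79}, which was applied to canonical colourings of hypergraphs in \cite{ENR84}.

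\section{The infinite sunflower property} \label{s:inf}

\subsection{From canonical colourings to sunflowers}

In this subsection structures may be finite or infinite.

\begin{lem} \label{l:iterate}
Suppose that $C_{j+1} \Rightarrow C_j$ for all $j < s$. Given $s$ colourings of $C_s$, there is a copy of $C_0$ in $C_s$ on which each of them is constant or injective.
\end{lem}
\begin{proof}
Pass to a copy of $C_{s-1}$ on which the first colouring is constant or injective. Inside it, pass to a copy of $C_{s-2}$ for the second colouring, and so on. Being constant and being injective are both inherited by subsets.
\end{proof}

\begin{lem} \label{l:main}
Let $k \in \N_+$ and $\ell = \lceil \log_2 (k^2 - k + 1) \rceil$. Suppose that $|C_0| \geq 3$ and that $C_{j+1} \Rightarrow C_j$ for all $j < k + \ell$. Then $C_{k+\ell} \Rightarrow_k C_0$.
\end{lem}
\begin{proof}
Let a $k$-set $x_v$ be assigned to each vertex $v$ of $C_{k+\ell}$, and list its elements in any order as $x_v(0), \ldots, x_v(k-1)$. By Lemma \ref{l:iterate} there is a copy $D$ of $C_\ell$ on which each of the $k$ colourings $v \mapsto x_v(i)$ is constant or injective. Let $I$ be the set of $i$ for which it is constant, and let $c$ be the set of these constant values. For $v \in D$ we have $c \sub x_v$ and
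\[ x_v \setminus c = \{x_v(i) \mid i \notin I\}. \]

Define a graph $\Gamma$ on $D$ by joining distinct $u, v$ when $x_u \cap x_v \neq c$. If $u$ is a neighbour of $v$, then $x_u(j) = x_v(i)$ for some $i, j \notin I$. The $j$th colouring is injective on $D$, so $i \neq j$, and $u$ is determined by $v$, $i$ and $j$. Hence every vertex of $\Gamma$ has degree at most $k(k-1)$.

Colouring greedily along a well-ordering of $D$, we obtain a proper colouring of $\Gamma$ with at most $k(k-1) + 1 \leq 2^\ell$ colours. Take these colours to be binary strings of length $\ell$, and regard the digits as $\ell$ colourings of $D$. By Lemma \ref{l:iterate} there is a copy $B'$ of $C_0$ in $D$ on which each digit is constant or injective. No digit is injective, as $|B'| \geq 3$. So $B'$ is monochromatic in the proper colouring and contains no edge of $\Gamma$. That is, $x_u \cap x_v = c$ for all distinct $u, v \in B'$.
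\end{proof}

\begin{prop} \label{p:main}
For any class $\K$ of structures, the following are equivalent:
\begin{enumerate}
\item for all $k \in \N_+$ and $B \in \K$ there is $C \in \K$ with $C \Rightarrow_k B$;
\item for all $B \in \K$ there is $C \in \K$ with $C \Rightarrow_2 B$;
\item for all $B \in \K$ there is $C \in \K$ with $C \Rightarrow B$.
\end{enumerate}
\end{prop}
\begin{proof}
(i)$\implies$(ii) is trivial.

(ii)$\implies$(iii): we follow \cite[Lemma 2.16]{SW26}. Given a colouring $\chi$ of $C$, put $x_v = \{(0, v), (1, \chi(v))\}$. Two distinct vertices receive intersecting sets exactly when they have the same colour. So a copy of $B$ giving a sunflower is monochromatic or heterochromatic, according as the core is non-empty or empty.

(iii)$\implies$(i): if $|B| \leq 2$, take $C = B$, since any family of at most two sets is a sunflower. Otherwise put $C_0 = B$, choose $C_{j+1} \in \K$ with $C_{j+1} \Rightarrow C_j$ for each $j$, and apply Lemma \ref{l:main}.
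\end{proof}

\subsection{Test families}

For the rest of this section $M$ is countably infinite, except in the statement and proof of Theorem A. We identify its domain with $\omega$.

\begin{defn}
A subset of $M$ is \emph{large} if it contains a copy of $M$, and \emph{small} otherwise. We call $M$ \emph{indivisible} if it is not the union of two small sets. A \emph{test family} for $M$ is a countable family $\mathcal{T}$ of large sets such that every set meeting all members of $\mathcal{T}$ is large.
\end{defn}

Thus $\mathcal{T}$ is a test family when, in every partition of $M$ into two parts, the first part contains a copy of $M$ or the second contains a member of $\mathcal{T}$. This plays the role that the galah property plays in \cite{SW26}.

Finite sets are small. If $M$ is indivisible, then a union of two small sets is small, since a copy of $M$ inside it would be divisible. Note also that $M \Rightarrow M$ implies indivisibility, since a colouring with two colours has no heterochromatic copy of $M$.

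\begin{lem} \label{l:sparse}
Suppose that $M \Rightarrow M$, and let $I_0 \sub I_1 \sub \cdots$ be small sets. Then there is a copy $N = \{x_0 < x_1 < \cdots\}$ of $M$ such that $x_0 \notin I_0$ and $x_{j+1} \notin I_{x_j}$ for all $j$.
\end{lem}
\begin{proof}
We may assume that $\{0, \ldots, n\} \sub I_n$. Colour $x$ by the least $n$ with $x \in I_n$. The colour classes are small, so there is a heterochromatic copy $N_1$ of $M$. Each $N_1 \cap I_n$ is then finite. Choose $0 = m_0 < m_1 < \cdots$ such that $N_1 \cap I_{m_t} \sub [0, m_{t+1})$ for all $t$.

Now colour $x \in N_1$ by the $t$ with $x \in [m_t, m_{t+1})$. The colour classes are finite, so $N_1$ contains a heterochromatic copy $N_2$ of $M$. By indivisibility, $N_2$ contains a copy $N$ of $M$ whose colours are all non-zero and of the same parity. Every element of $N$ is at least $m_1$, and so lies outside $I_0$. If $x < y$ are in $N$ and $x$ has colour $t$, then $y \geq m_{t+2}$. Hence $y \notin I_{m_{t+1}}$, and $I_x \sub I_{m_{t+1}}$.
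\end{proof}

When $M \Rightarrow M$, the small sets form a weakly selective coanalytic ideal. The forward direction of the next proposition is therefore an instance of \cite[Claim 5.4]{KS15}; see also \cite{FGHK26}. For completeness we give the game argument in our setting. It uses the fact that a game on an arbitrary set of moves is determined if its winning set is Borel in the product of the discrete topologies \cite[Theorem 20.5]{Kec95}.

\begin{prop} \label{p:test}
We have $M \Rightarrow M$ if and only if $M$ has a test family.
\end{prop}
\begin{proof}
$\Leftarrow$: Let $\{T_i \mid i < \omega\}$ be a test family. A small set misses some $T_i$, so its complement is large. Thus $M$ is indivisible. Take a colouring with no monochromatic copy of $M$. Any finite union of colour classes is small, so we can successively choose $y_i \in T_i$ with a colour not used before. The set $\{y_i \mid i < \omega\}$ is heterochromatic and large.

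$\Rightarrow$: Consider the following game. In round $j$, Player I plays a small set $S_j$. Player II replies with a vertex $x_j \notin S_j$ and a finite sequence $f_j$ of distinct elements of $\{x_0, \ldots, x_j\}$. For $j > 0$, the sequence $f_j$ must extend or equal $f_{j-1}$. Player II wins if $\bigcup_j f_j$ is an infinite sequence which, as a map $\omega \to \omega$, is an embedding $M \to M$. Being infinite is a $G_\delta$ condition, and preserving quantifier-free types is a closed condition. So the game is determined.

Let $\sigma$ be a strategy for I. For each $n$, only finitely many positions consistent with $\sigma$ have the property that the vertices played by II are strictly increasing and at most $n$. We include the empty position among these. Let $I_n$ be the union of the sets played by $\sigma$ at these positions; it is small. Take $N = \{x_0 < x_1 < \cdots\}$ from Lemma \ref{l:sparse}, and an isomorphism $f : M \to N$. In round $j$ let II play $x_j$, together with the longest initial segment of $(f(0), f(1), \ldots)$ whose entries lie in $\{x_0, \ldots, x_j\}$. This is legal, because $S_0 \sub I_0$ and $S_{j+1} \sub I_{x_j}$, and it defeats $\sigma$.

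Hence II has a winning strategy $\tau$. Let $p$ be a position consistent with $\tau$ at which I is to move. Let $T_p$ be the set of vertices that $\tau$ plays at $p$ in reply to some move of I. Then $T_p$ is large: otherwise I could play $T_p$, and the reply would lie both in $T_p$ and outside it. For each $x \in T_p$, fix a move of I to which $\tau$ replies with the vertex $x$, and let $p_x$ be the resulting position.

Only countably many positions can be reached from the empty position by steps $p \mapsto p_x$. Let $\mathcal{T}$ consist of the sets $T_p$ for these positions. If $Y$ meets every member of $\mathcal{T}$, then we can take such steps forever with $x \in Y$. This produces a play according to $\tau$ in which II plays only vertices of $Y$. As II wins, $Y$ is large.
\end{proof}

\subsection{\Fr structures}

For a \Fr structure there is an explicit test family. We will use the following fact twice: given countably many infinite subsets of $M$ and $n \in \N_+$, there is a partition of $M$ into $n$ parts, each of which meets all of these sets. To see this, go through the sets in turn, choosing $n$ previously unchosen vertices from each and putting one in each part. Then distribute the remaining vertices arbitrarily.

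\begin{prop} \label{p:Fraisse}
Let $M$ be a \Fr structure. Then $M \Rightarrow M$ if and only if both of the following hold:
\begin{enumerate}[label=(\alph*)]
\item every infinite orbit over a finite set is large;
\item $M$ has an enumeration $v_0, v_1, \ldots$ with $v_j \notin \acl(\{v_i \mid i < j\})$ for all $j$.
\end{enumerate}
In this case $\acl(A)$ is finite for all finite $A$, and the infinite orbits over finite sets form a test family.
\end{prop}
\begin{proof}
Let $G = \Aut(M)$.

$\Leftarrow$: There are countably many infinite orbits over finite sets, and they are large by (a). Let $Y$ meet all of them. We choose $y_j \in Y$ recursively, so that $(y_0, \ldots, y_j)$ is in the $G$-orbit of $(v_0, \ldots, v_j)$. Suppose that $g \in G$ sends $v_i$ to $y_i$ for $i < j$. By (b), the orbit of $g(v_j)$ over $\{y_i \mid i < j\}$ is infinite, and any vertex of $Y$ in it will serve as $y_j$. The map $v_j \mapsto y_j$ is an embedding, so $Y$ is large. Thus we have a test family, and Proposition \ref{p:test} applies.

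$\Rightarrow$: Let $f : M \to M$ be an embedding and let $A$ be finite. By ultrahomogeneity, some $g \in G$ agrees with $f$ on $A$. For any such $g$,
\begin{equation} \label{e:orbit}
f(O) \sub g(O) \quad \text{for every orbit $O$ over $A$.} \tag{$\dagger$}
\end{equation}
Indeed, given $v \in O$, take $h \in G$ agreeing with $f$ on $A \cup \{v\}$. Then $g^{-1}h$ fixes $A$ pointwise, so $f(v) = h(v) \in g(O)$. Note also that the sets $g(O)$ and $g(\acl(A))$ depend only on $g|_A$. So $O$ and $\acl(A)$ have only countably many $G$-translates.

Taking $A = \varnothing$ in \eqref{e:orbit}, we see that every copy of $M$ meets every $G$-orbit. If there were two $G$-orbits, their complements would be small sets covering $M$. So $G$ is transitive.

For (a) we use the colouring from \cite[Proposition 2.15]{SW26}. Let $O$ be an infinite orbit over $A$, with translates $O_0, O_1, \ldots$. These cover $M$ by transitivity. Colour $v$ by the least $i$ with $v \in O_i$. By \eqref{e:orbit}, every copy of $M$ has infinitely many vertices in a single $O_i$, and so is not heterochromatic. Hence there is a monochromatic copy. It lies in some $O_i$, and so $O$ is large.

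Next suppose that $\acl(A)$ is infinite for some finite $A$. When $O$ is finite, equality holds in \eqref{e:orbit}, as $f$ is injective. So every copy of $M$ contains a translate of $\acl(A)$. Partition $M$ into two parts, each meeting every translate. Neither part contains a translate, so both are small, a contradiction.

Finally, apply Lemma \ref{l:sparse} to the finite sets $I_n = \acl(\{0, \ldots, n\})$. We obtain a copy $N = \{x_0 < x_1 < \cdots\}$ of $M$ with $x_j \notin \acl(\{x_i \mid i < j\})$ for all $j$. Let $f : M \to N$ be an isomorphism and put $v_j = f^{-1}(x_j)$. Each tuple $(v_0, \ldots, v_j)$ is in the $G$-orbit of $(x_0, \ldots, x_j)$, so (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem A]
The equivalence of (i), (ii) and (iii) is Proposition \ref{p:main} for $\K = \{M\}$. Proposition \ref{p:test} gives (iii)$\iff$(iv) for countable $M$, and Proposition \ref{p:Fraisse} gives (iii)$\iff$(v) for \Fr structures.
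\end{proof}

\subsection{Examples}

\begin{eg}
If $M$ is a relational \Fr structure with strong amalgamation, then $\acl(A) = A$ for all finite $A$. So condition (b) of Proposition \ref{p:Fraisse} is automatic, and (a) is the \emph{local replicability} of \cite{SW26}. We thus recover the characterisation given there. The generic triangle-free graph satisfies (b) but not (a), since the neighbourhood of a vertex contains no edge. The generic meet-semilattice has non-trivial algebraic closure, but it has the infinite sunflower property by \cite[Section 2.5]{SW26}, and so satisfies both conditions.
\end{eg}

\begin{eg} \label{e:affine}
Condition (b) cannot be dropped, or replaced by indivisibility. Let $\mathbb{A}$ be the countably infinite affine space over $\F_2$, with the ternary operation $x + y + z$. It is a \Fr structure in which $\acl$ is affine span. The only infinite orbit over a finite set is the complement of its span. This contains an affine hyperplane, so (a) holds.

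By Hindman's theorem \cite{Hin74}, every colouring of $\mathbb{A}$ with two colours admits linearly independent vectors $w_0, w_1, \ldots$ whose non-empty finite sums all have the same colour. Then $w_0 + \langle w_1, w_2, \ldots \rangle$ is a monochromatic copy of $\mathbb{A}$, so $\mathbb{A}$ is indivisible.

However, in any enumeration $v_0 + v_1 + v_2$ is a later vertex which is algebraic over its predecessors. So (b) fails, and $\mathbb{A}$ does not have the infinite sunflower property.
\end{eg}

\section{The finite sunflower property} \label{s:fin}

Proposition \ref{p:main} already gives the first part of Theorem B. It remains to treat the following property, introduced in \cite[Definition 3.2]{SW26}.

\begin{defn} \label{d:very}
A \Fr class $\K$ has the \emph{very canonical point-Ramsey property} if the following holds for all $s \in \N_+$ and $B \in \K$, where $n = |B|$. There are $C \in \K$ and a partition $V_0, \ldots, V_{n-1}$ of $C$ such that, given any $s$ colourings of $C$,
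\begin{itemize}
\item some copy of $B$ is monochromatic in one of the colourings, or
\item some copy of $B$ is heterochromatic in all of the colourings and is \emph{transversal}, meaning that it has one vertex in each $V_i$.
\end{itemize}
\end{defn}

We may assume throughout that $n \geq 1$.

\subsection{Classes with strong amalgamation}

In this subsection $\K = \Age(M)$ is a relational \Fr class with strong amalgamation and the canonical point-Ramsey property. Strong amalgamation is used in the following form:
\begin{itemize}
\item[$(*)$] if $A \sub A' \in \K$ and $F \sub M$ is finite, then every embedding $A \to M$ extends to an embedding $A' \to M$ sending $A' \setminus A$ outside $F$.
\end{itemize}

Fix $n$. A \emph{partite structure} is some $A \in \K$ together with a partition into non-empty parts $A^0, \ldots, A^{n-1}$. A \emph{partite copy} of $A$ in a partite structure $C$ is the image of an embedding sending $A^i$ into $C^i$ for each $i$.

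\begin{lem} \label{l:partite}
For every partite structure $A$ and $s \in \N_+$, there is a partite structure $C$ with the following property. Given $s$ colourings of $C$, there is a partite copy of $A$ such that each colouring is constant or injective on each of its parts.
\end{lem}
\begin{proof}
We first deal with a single part $i$. By Lemma \ref{l:iterate}, there is a finite $W \sub M$ such that, for any $s$ colourings of $W$, some copy of $A^i$ in $W$ has each colouring constant or injective. Go through the finitely many embeddings $A^i \to W$. Using $(*)$, extend each to an embedding $A \to M$ which sends $A \setminus A^i$ outside $W$ and outside the images of all earlier extensions.

Let $\Phi_i(A)$ be the union of $W$ and all these images. Put $W$ in part $i$. Every other vertex lies in the image of exactly one extension, and we put it in the part of its preimage. Then every copy of $A^i$ in $W$ is part $i$ of a partite copy of $A$. So, for any $s$ colourings of $\Phi_i(A)$, there is a partite copy of $A$ on whose part $i$ each colouring is constant or injective.

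Now let $A_0 = A$ and $A_{i+1} = \Phi_i(A_i)$ for $i < n$, and take $C = A_n$. Given $s$ colourings of $C$, find a partite copy of $A_{n-1}$ as required on part $n-1$. Inside it, find a partite copy of $A_{n-2}$ as required on part $n-2$, and so on. Each step only shrinks the parts, so it preserves what the earlier steps achieved.
\end{proof}

We obtain slightly more than Definition \ref{d:very} asks for.

\begin{prop} \label{p:very}
Let $s \in \N_+$, and let $B \in \K$ have vertices $b_0, \ldots, b_{n-1}$. There is a partite structure $C$ such that, given any $s$ colourings of $C$,
\begin{itemize}
\item some copy of $B$ inside a single part is monochromatic in one of the colourings, or
\item there is an embedding $e : B \to C$, with $e(b_i) \in C^i$ for all $i$, whose image is heterochromatic in all of the colourings.
\end{itemize}
\end{prop}
\begin{proof}
For $j \leq n$ let $B_j = \{b_i \mid i < j\}$. Call an embedding of $B_j$ in a partite structure \emph{aligned} if it sends each $b_i$ into part $i$.

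We build a partite structure $A \sub M$. Start with $n$ pairwise disjoint copies of $B$, one in each part. Then carry out stages $j = 0, \ldots, n-1$. At stage $j$, for each aligned embedding $e$ of $B_j$ in the current structure, use $(*)$ to add $sj + 1$ new vertices to part $j$, each of which extends $e$ to an embedding of $B_{j+1}$. The parts $i < j$ do not change from stage $j$ onwards. So in the final structure $A$, every aligned embedding of $B_j$ has at least $sj + 1$ aligned extensions to $B_{j+1}$.

Let $C$ be given by Lemma \ref{l:partite} for $A$ and $s$. Given $s$ colourings of $C$, take a partite copy $A'$ of $A$ as in that lemma. Each part of $A'$ contains a copy of $B$. So if some colouring is constant on some part of $A'$, the first alternative holds.

Otherwise every colouring is injective on every part of $A'$. We construct $e$ one vertex at a time, starting from the empty map. Suppose that $e : B_j \to A'$ is aligned and that its image is heterochromatic in all of the colourings. For each colouring and each $i < j$, at most one vertex in part $j$ of $A'$ has the colour of $e(b_i)$. This rules out at most $sj$ of the aligned extensions to $B_{j+1}$, so one remains. After $n$ steps the second alternative holds.
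\end{proof}

\begin{proof}[Proof of Theorem B]
The equivalence of (i), (ii) and (iii) is Proposition \ref{p:main}. Taking $s = 1$ in Definition \ref{d:very} gives (iv)$\implies$(iii). For relational \Fr classes with strong amalgamation, Proposition \ref{p:very} gives (iii)$\implies$(iv).
\end{proof}

\subsection{Classes without strong amalgamation}

The next result applies, for instance, to the class of finite meet-semilattices.

\begin{prop} \label{p:age}
If a \Fr structure $M$ has the infinite sunflower property, then $\Age(M)$ has the very canonical point-Ramsey property.
\end{prop}
\begin{proof}
Let $s \in \N_+$, and let $B$ be a substructure of $M$ with $n$ vertices. By Theorem A and Proposition \ref{p:Fraisse}, the infinite orbits over finite sets form a test family $\mathcal{O}$. For each $O \in \mathcal{O}$, fix an embedding $f_O : M \to M$ with image inside $O$. Partition $M$ into parts $V_0, \ldots, V_{n-1}$, each meeting $f_O(O')$ for all $O, O' \in \mathcal{O}$. Then each $f_O^{-1}(V_i)$ is large, and hence so is each $O \cap V_i$.

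Take $s$ colourings of $M$, none with a monochromatic copy of $B$. All their colour classes are small. Let $v_0, v_1, \ldots$ be an enumeration as in Proposition \ref{p:Fraisse}(b), and choose $y_0, y_1, \ldots$ as in the first paragraph of the proof of that proposition. At step $j$ we may take any vertex of a certain $O \in \mathcal{O}$. Each $O \cap V_i$ is large, whereas the finitely many colour classes met so far have small union. So we can choose $y_j$ in any prescribed part, with a new colour in every colouring. Prescribing distinct parts for the vertices of $B$, we obtain a transversal copy of $B$ which is heterochromatic in all of the colourings.

Algebraic closures of finite sets are finite, so $M$ is the union of a chain of finite substructures $C_0 \sub C_1 \sub \cdots$. Give each the induced partition. Suppose that every $C_m$ has $s$ colourings for which both alternatives of Definition \ref{d:very} fail. Regard colourings as equivalence relations, so that there are finitely many on each $C_m$. K\H{o}nig's lemma then gives $s$ colourings of $M$ for which both alternatives fail, contrary to the previous paragraph.
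\end{proof}

\subsection{Examples}

Theorem B turns every canonical Ramsey theorem for vertices into a sunflower theorem. Recall that $\K$ is a \emph{Ramsey class} if for all $A, B \in \K$ there is $C \in \K$ such that any colouring of the embeddings $A \to C$ with two colours is constant on the embeddings into some copy of $B$. The group $\Aut(M)$ is \emph{primitive} if the only equivalence relations on $M$ that it preserves are equality and $M^2$.

\begin{cor} \label{c:Ramsey}
Let $M$ be a relational \Fr structure whose age is a Ramsey class. Then $\Age(M)$ has the finite sunflower property if and only if $\Aut(M)$ is primitive.
\end{cor}
\begin{proof}
By Theorem B we may work with the canonical point-Ramsey property, for which the argument is a standard one.

If $\Aut(M)$ preserves some other equivalence relation, colour each vertex by its class. There is a three-element set $B$ meeting exactly two classes, and by ultrahomogeneity every copy of $B$ has exactly two colours. So the canonical point-Ramsey property fails.

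Now suppose that $\Aut(M)$ is primitive, and let $B \sub M$ be finite. For distinct $a, b \in B$, let $\Gamma_{ab}$ be the graph on $M$ whose edges are the translates of $\{a, b\}$. It is connected, since its components give an invariant equivalence relation other than equality. Choose a finite $D \supseteq B$ such that, in each $\Gamma_{ab}$, any two vertices of $B$ are joined by a path inside $D$.

Apply the Ramsey property once for each two-element substructure of $D$. We obtain $C$ such that every colouring $\chi$ of $C$ admits a copy of $D$ in which the truth of $\chi(u) = \chi(v)$ depends only on the quantifier-free type of $(u, v)$. Identify this copy with $D$. If $\chi(a) = \chi(b)$ for some distinct $a, b \in B$, then every edge of $\Gamma_{ab}$ in $D$ is monochromatic, and hence so is $B$. Thus $C \Rightarrow B$.
\end{proof}

\begin{eg}
In contrast to Example \ref{e:affine}, the class of finite affine spaces over $\F_2$ has the finite sunflower property. Fix $d$ and let $\varepsilon = 4^{-d}$.

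For large $N$, every subset of $\F_2^N$ of density at least $\varepsilon$ contains a $d$-dimensional affine subspace. This is the usual cube argument: if $X$ has density $\delta$ and $|X| \geq 2$, then $X \cap (X + t)$ has density at least $\delta^2/2$ for some $t \neq 0$, and we pass to the quotient by $t$ and induct on $d$.

So in a colouring with no monochromatic $d$-dimensional affine subspace, every colour class has density less than $\varepsilon$. Two distinct random points then have the same colour with probability less than $\varepsilon$. Hence a random $d$-dimensional affine subspace fails to be heterochromatic with probability at most $\binom{2^d}{2}\varepsilon < 1$, and Theorem B applies.
\end{eg}

\section{Further questions} \label{s:qns}

One part of \cite[Conjecture 4.1]{SW26} is still open.

\begin{qn}
Does every \Fr class with the canonical point-Ramsey property have the very canonical point-Ramsey property?
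\end{qn}

By Theorem B, the answer no longer affects which classes have the sunflower property. The proof of Lemma \ref{l:partite} can break down when a vertex in one part is algebraic over another part, since it may then be forced into $W$ or into two different parts.

For finite $k$ we applied the canonical property only finitely many times. Erd\H{o}s and Rado \cite{ER60} also treat families of infinite sets, and for these our argument is not available.

\begin{qn}
Let $M$ have cardinality $(2^{\aleph_0})^+$ and satisfy $M \Rightarrow M$. If distinct countable sets are assigned to the vertices of $M$, must some copy of $M$ give a sunflower?
\end{qn}

\end{document}
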